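\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Cut locus for arbitrary closed sets]{A characterization of cut locus for arbitrary closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an open subset of $\R^n$, or of a complete Finsler manifold, and let $\Sigma$ be the singular set of the distance from its complement. For $C^1$ boundaries in $\R^n$, Miura described the cut locus $\overline\Sigma$ by the lower semicontinuous envelope of an inner radius of curvature. We characterize $\overline\Sigma$ by radius of curvature with no assumption on the boundary. The envelope is taken along sheets of normals, and no lower semicontinuous function can replace it. We also prove that, away from singular concave points, Miura's criterion holds unchanged for $C^{0,\alpha}$ boundaries with $\alpha>1/2$. This range is optimal for $n\geq3$, while for $n=2$ every Jordan domain is allowed.
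\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a nonempty open set with nonempty complement $K$, and let $d$ be the distance from $K$. For a unit vector $v$ based at a point $\eta$, which we call its {\it foot}, put $\gamma_v(t):=\eta+tv$. For $x\in\Omega$ let
$$\Pi(x):=\{v\mid \gamma_v(0)\in\partial\Omega,\ \gamma_v(d(x))=x\}.$$
The {\it skeleton} $\Sigma$ is the set of $x\in\Omega$ for which $\Pi(x)$ has more than one element, and the {\it cut locus} $\overline\Sigma$ is its closure in $\Omega$. Thus $x\notin\overline\Sigma$ exactly when $d$ is $C^1$ near $x$. The problem is to decide this from the shape of $\partial\Omega$ near the point nearest to $x$.

Write $B_r(v)$ for the open ball of radius $r$ centered at $\gamma_v(r)$. If $v$ has foot $\eta\in\partial\Omega$, its {\it inner radius of curvature} is
$$\rho(v):=\sup\{r>0\mid B_r(v)\cap U\subset\Omega\text{ for some neighborhood $U$ of $\eta$}\}.$$
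Let $\rho(\eta)$ be the supremum of $\rho(v)$ over all $v$ with foot $\eta$, and put
$$\rho_*(\xi):=\liminf_{\partial\Omega\ni\eta\to\xi}\rho(\eta).$$
Throughout, $\sup\emptyset=0$, lower limits include the value at the limit point, and an open set with $C^1$ boundary is understood to lie on one side of it. Extending the classical $C^2$ criterion (see \cite{CM}), Miura proved the following.

\begin{theorem}[{\cite[Theorem 1.3]{Mi}}]\label{miura}
Suppose that $\Omega\subset\R^n$ has $C^1$ boundary. A point $x\in\Omega$ lies outside $\overline\Sigma$ if and only if it has a unique nearest point $\xi\in\partial\Omega$ and $d(x)<\rho_*(\xi)$.
\end{theorem}

He showed that this fails at a reentrant corner, and suggested that it can remain true for nonsmooth boundaries without singular concave points \cite[\S5]{Mi}.

The closest later result is due to Bia{\l}o\.zyt \cite[\S4]{Bi}, who treats closed subsets of $\R^n$ and keeps track of the normal direction. In place of $\rho(v)$ he uses the reaching radius $\sup\{r\mid B_r(v)\subset\Omega\}$ of Birbrair and Denkowski \cite{BD}. He compares $d(x)$ with its lower semicontinuous envelope, which is assumed positive for one of the two implications. The reaching radius is the distance to the cut point along $\gamma_v$, so it depends on the whole of $K$, whereas $\rho$ depends only on a germ.

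Our main result is a characterization by $\rho$ that holds for every open set. Put
$$N_s:=\{v\mid\gamma_v(0)\in\partial\Omega,\ B_s(v)\subset\Omega\},\qquad N:=\bigcup_{s>0}N_s.$$
A {\it sheet} is a subset of some $N_s$ that is homeomorphic to $\R^{n-1}$. It describes a small ball rolling in $\Omega$ along the boundary with $n-1$ degrees of freedom; the ball may also pivot about an edge or a corner. For $\nu\in N$ define
$$\rho_\circ(\nu):=\sup\Big\{\inf_{v\in\cS}\rho(v)\ \Big|\ \cS\text{ is a sheet containing }\nu\Big\}.$$
This number depends only on the germ of $\Omega$ at the foot of $\nu$.

\begin{theorem}\label{main}
Let $\Omega$ be arbitrary. A point $x\in\Omega$ lies outside $\overline\Sigma$ if and only if $\Pi(x)$ consists of a single vector $\nu$ and $d(x)<\rho_\circ(\nu)$.
\end{theorem}

For $C^1$ boundaries this reduces to Theorem \ref{miura} (Remark \ref{c1}). The change of envelope cannot be avoided: for a certain planar Lipschitz domain, no lower semicontinuous function on $N$ characterizes the cut locus in this way (Proposition \ref{nolsc}).

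We next determine how much regularity the original criterion needs. Following \cite[\S3.2]{Mi}, call $\xi\in\partial\Omega$ {\it non-spreading} if the vectors of $N$ with foot $\xi$ lie on one line. This expresses that $\xi$ is not a singular concave point.

\begin{theorem}\label{holder}
Let $\Pi(x)=\{\nu\}$, and suppose that the foot $\xi$ of $\nu$ is non-spreading. Assume one of the following.
\begin{itemize}
\item[(i)] In some smooth coordinates centered at $\xi$, we have $\Omega=\{x_n>g(x')\}$ near $\xi$, where $g$ is continuous and $g(x')=o(|x'|^{1/2})$ as $x'\to0$.
\item[(ii)] $n=2$, and near $\xi$ the set $\partial\Omega$ is a topological $1$-manifold and equals $\partial\overline\Omega$.
\end{itemize}
Then $x\notin\overline\Sigma$ if and only if $d(x)<\rho_*(\xi)$.
\end{theorem}

This confirms Miura's expectation for Lipschitz boundaries, and indeed for all $C^{0,\alpha}$ boundaries with $\alpha>1/2$. Concavity has to be excluded only at $\xi$. For $n\geq3$ the conclusion is false for $C^{0,1/2}$ graphs, even when all nearby points are non-spreading (Proposition \ref{half}).

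Beyond this threshold an ordinary envelope can still be used, provided that it is taken over directions. Let $\cN\supset N$ be the bundle of generalized normals (Definition \ref{normals}), and put $\rho_{\cN}(\nu):=\liminf_{\cN\ni v\to\nu}\rho(v)$. We call $K$ {\it locally connected at} $\xi$ if $\xi$ has arbitrarily small connected neighborhoods in $K$.

\begin{theorem}\label{connected}
Let $\Pi(x)=\{\nu\}$, and let $K$ be locally connected at the foot $\xi$ of $\nu$. If $d(x)<\rho_{\cN}(\nu)$, then $x\notin\overline\Sigma$. The converse holds if $\rho_{\cN}(\nu)>0$. It also holds if $\xi$ is non-spreading and $\partial\Omega$ is a topological $(n-1)$-manifold near $\xi$.
\end{theorem}

We prove Theorems \ref{main}--\ref{connected} in every complete Riemannian or Finsler manifold. They therefore apply also to the anisotropic distances that were studied for smooth boundaries in \cite{LN}.

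The main tool is a mountain pass argument on the closed set $K$. It turns touching balls with no control on the neighborhoods $U$ into a uniform family. Several other ideas come from earlier work. Invariance of domain was used for this problem in \cite[\S3.2]{Mi}, which contains close Euclidean variants of the ``only if'' part of Theorem \ref{holder}. Parallel hypersurfaces were used in \cite{Bi}, and our way of extending minimizing geodesics is Federer's \cite[Theorem 4.8]{Fe}.

In \S2 we fix the setting. Theorems \ref{main} and \ref{connected} are proved in \S3, and Theorem \ref{holder} in \S4. The counterexamples are in \S5.

\section{Envelopes of inner radius of curvature}

From now on $(M,F)$ is a connected, smooth, strongly convex Finsler manifold of dimension $n\geq2$, forward and backward complete. We write $\dist(p,q)$ for the distance from $p$ to $q$, and $\gamma_v$ for the geodesic with unit initial velocity $v$. For an open set $\emptyset\neq\Omega\subsetneq M$ put $K:=M\setminus\Omega$ and
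$$d(x):=\min_{\eta\in K}\dist(\eta,x),\qquad B_r(v):=\{p\mid\dist(p,\gamma_v(r))<r\}.$$
The balls $B_r(v)$ increase with $r$. The Legendre transform of a unit vector $v$ is denoted by $v^\flat$. We have $v^\flat(v)=1$, and each nonzero covector is a positive multiple of exactly one $v^\flat$. In the Riemannian case $v^\flat=\langle v,\cdot\rangle$.

All definitions of \S1 now apply, where non-spreading means that the covectors $v^\flat$ lie on one line. By compactness $\Pi$ is upper semicontinuous, and clearly $\Pi(x)\subset N_{d(x)}$. We use the following standard facts.

\begin{itemize}
\item[(F1)] A minimizing curve of unit speed is a geodesic. In particular it has no corner.
\item[(F2)] Suppose that $\gamma_v$ is minimizing on $[0,t']$ and $0<t<t'$. Then no two points of $\gamma_v|_{[0,t]}$ are conjugate. Each pair $(p,q)$ near $(\gamma_v(0),\gamma_v(t))$ is joined by a unique minimizing geodesic. Its unit initial velocity $V(p,q)$ and its length are smooth in $(p,q)$. Moreover $D_p\dist=-V^\flat$, and $D_q\dist$ is the Legendre transform of the final velocity.
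\item[(F3)] Let $v^\flat$ be an inner conormal of a smooth domain, that is, let it vanish on the tangent hyperplane and be positive on inward vectors. Then $B_s(v)$ lies in the domain for small $s$.
\item[(F4)] The function $d$ is locally semiconcave in $\Omega$. Its superdifferential, which equals its Clarke gradient, is
$$\partial d(x)=\conv\{\dot\gamma_v(d(x))^\flat\mid v\in\Pi(x)\}.$$
Thus $\Sigma$ is its set of nondifferentiability in $\Omega$, and $d\in C^1(\Omega\setminus\overline\Sigma)$.
\end{itemize}
For (F1) and (F2) see \cite{BCS}; (F3) is the tubular neighborhood theorem. Fact (F4) holds because $d$ is locally the minimum of a compact family of smooth functions; see \cite[\S\S3.3--3.4]{CS} and \cite{ST}.

\begin{definition}\label{normals}
A unit vector $v$ with foot in $\partial\Omega$ belongs to $\cN$ if $v^\flat=\lim\lambda_kw_k$ in $T^*M$ for some $y_k\in\Omega$, $w_k\in\partial d(y_k)$ and $\lambda_k\geq0$.
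\end{definition}

In $\R^n$ this is the normal cone of Cornet and Czarnecki \cite{CC}. Taking $y_k=\gamma_v(1/k)$ shows that $N\subset\cN$. Where $\Omega$ has $C^1$ boundary, (F4) shows that $\cN$ consists of the inner unit normals.

\begin{lemma}\label{basic}
Let $v$ be a unit vector with foot $\eta\in\partial\Omega$, and let $0<t<r$.
\begin{itemize}
\item[(a)] If $w\neq v$ and $\gamma_w(t)=\gamma_v(t)$, then $\gamma_w(0)\in B_r(v)$.
\item[(b)] If $v\in N_r$, then $d(\gamma_v(t))=t$ and $\Pi(\gamma_v(t))=\{v\}$.
\item[(c)] If $t<\rho(v)$, then $\gamma_v$ is minimizing on $[0,t]$, and $\eta$ is a strict local minimizer of $\dist(\cdot,\gamma_v(t))$ on $K$.
\end{itemize}
\end{lemma}

\begin{proof}
The curve $\gamma_w|_{[0,t]}$ followed by $\gamma_v|_{[t,r]}$ has length $r$ and a corner, so (F1) gives (a). Consequently every $p\neq\eta$ with $\dist(p,\gamma_v(t))\leq t$ lies in $B_r(v)$. In (b) and (c) we have $\eta\notin B_t(v)$, so $\dist(\eta,\gamma_v(t))=t$. Both assertions follow, if in (c) we choose $t<r<\rho(v)$.
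\end{proof}

By (c) and (F2), if $0<r<\rho(v)$ then $B_r(v)$ is a smooth domain near the foot of $v$, with inner conormal $v^\flat$.

\begin{lemma}\label{sheet}
Let $\cS\subset N_s$ be a sheet. Then $(v,t)\mapsto\gamma_v(t)$ maps $\cS\times(0,s)$ homeomorphically onto an open subset of $\Omega\setminus\overline\Sigma$. If $\nu\in\cS$ and $\sigma>0$, then all $v\in N_\sigma$ sufficiently close to $\nu$ belong to $\cS$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(b) the map is injective and its image misses $\Sigma$. It is open by invariance of domain, so its image also misses $\overline\Sigma$. Fix $0<t<\min\{s,\sigma\}$. If $v\in N_\sigma$ is close to $\nu$, then $\gamma_v(t)=\gamma_w(\tau)$ for some $(w,\tau)\in\cS\times(0,s)$. Lemma \ref{basic}(b) gives $v=w$.
\end{proof}

Hence two sheets through $\nu$ agree near $\nu$, and $\rho_\circ(\nu)=\liminf_{\cS\ni v\to\nu}\rho(v)$ for any such sheet $\cS$.

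\section{Characterization of the cut locus for arbitrary sets}

\subsection{Upper bound for radius of curvature on the cut locus}

The sufficient conditions in Theorems \ref{main} and \ref{connected} both come from the following uniformity statement.

\begin{proposition}\label{uniform}
Let $\nu\in N$ have foot $\xi$, let $K$ be locally connected at $\xi$, and let $0<r<\rho_{\cN}(\nu)$. Then there are neighborhoods $U_0$ of $\xi$ and $W$ of $\nu$ such that
$$B_r(v)\cap U_0\subset\Omega\qquad\text{for all }v\in\cN\cap W.$$
In particular, after shrinking $W$, we have $\cN\cap W\subset N_\sigma$ for some $\sigma>0$.
\end{proposition}

We need a mountain pass lemma on $K$. Since $K$ need not admit useful deformations, we penalize the constraint and use the pseudo-gradient flow for Lipschitz functions, as in \cite{Ch}. A {\it continuum} is a compact connected set. Norms and Hausdorff distances below refer to a chart.

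\begin{lemma}\label{pass}
Let $U$ be a ball compactly contained in a chart, and let $\phi$ be smooth and without critical points near $\overline U$. Let $C_0\subset K\cap U$ be a continuum such that $\phi>\max_{C_0}\phi$ on $K\cap\partial U$. Suppose that $a,b\in C_0$, that $a$ is a strict local minimizer of $\phi|_K$, and that $\phi(b)<\phi(a)$. Then there is $v\in\cN$, with foot $p\in U$, such that $v^\flat$ is a positive multiple of $-D\phi(p)$ and $p$ is not a strict local minimizer of $\phi|_K$.
\end{lemma}

\begin{proof}
The continua in $K\cap\overline U$ containing $a$ and $b$ form a compact family for the Hausdorff distance. Let $C$ be one that minimizes $c:=\max_C\phi$. Comparison with $C_0$ gives $C\subset U$. The set $C$ has no isolated point. Therefore $c>\phi(a)$, and no point of $T:=C\cap\{\phi=c\}$ is a strict local minimizer of $\phi|_K$.

Suppose that no $p\in T$ satisfies the conclusion. Then there are $\varepsilon>0$ and an open set $U'$, with $T\subset U'\subset U\setminus\{a,b\}$, such that $|D\phi|\geq2\varepsilon$ on $U'$ and
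\begin{equation}\label{slope}
|D\phi(q)+\lambda w|\geq2\varepsilon\qquad(q\in U'\cap\Omega,\ w\in\partial d(q),\ \lambda\geq0).
\end{equation}
Indeed, otherwise $\lambda_kw_k\to-D\phi(p)$ along a sequence $\Omega\ni q_k\to p\in T$, and $p$ satisfies the conclusion by Definition \ref{normals}.

For $j\in\mathbb N$ put $\phi_j:=\phi+jd^2$. Its Clarke gradient is $D\phi+2jd\,\partial d$ in $\Omega$ and $\{D\phi\}$ on $K$. By \eqref{slope}, these compact convex sets have distance at least $2\varepsilon$ from zero on $U'$. They are upper semicontinuous in the base point. Separation and a partition of unity thus give a smooth vector field $X_j$ on $U'$ with $|X_j|\leq1$ and $w(X_j)\leq-\varepsilon$ for all $w\in\partial\phi_j$.

Choose $\tau>0$ and $\chi\in C_c^\infty(U';[0,1])$, independent of $j$, with $\chi=1$ within distance $2\tau$ of $T$. Let $C_j$ be the image of $C$ under the time-$\tau$ flow of $\chi X_j$. It is a continuum in $U$ containing $a$ and $b$. Along each flow line $\frac{d}{dt}\phi_j\leq-\varepsilon\chi$ almost everywhere. So $\phi_j$ drops by at least $\varepsilon\tau$ on lines starting at distance less than $\tau$ from $T$. The rest of $C$ is compact, and $\phi_j=\phi<c$ there. Hence
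$$\phi+jd^2\leq c'\quad\text{on }C_j$$
for some $c'<c$ independent of $j$. A subsequence of $C_j$ converges to a continuum in $K\cap\overline U\cap\{\phi\leq c'\}$ containing $a$ and $b$. This contradicts the minimality of $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
Fix $r<r'<\rho_{\cN}(\nu)$ and put $y_0:=\gamma_\nu(r)$. Note that $\rho(\nu)>r'$. By Lemma \ref{basic}(c) and (F2), there are a coordinate ball $U\ni\xi$, a neighborhood $O$ of $y_0$ and a number $m>r$ with the following properties. The function $\dist$ is smooth and less than $r'$ near $\overline U\times O$. We have $\dist(\cdot,y_0)>m$ on $K\cap\partial U$. Finally,
\begin{equation}\label{large}
\rho(V(p,y))>r'\qquad\text{whenever }(p,y)\in U\times O\text{ and }V(p,y)\in\cN.
\end{equation}
By local connectedness there are a continuum $C_0\subset K\cap U$ on which $\dist(\cdot,y_0)<m$, and a neighborhood $U_0$ of $\xi$ with $K\cap U_0\subset C_0$. Shrink $O$ so that both inequalities for $\dist(\cdot,y_0)$ remain valid with any $y\in O$ in place of $y_0$. Choose $W$ so that every $v\in\cN\cap W$ has its foot in $U_0$ and satisfies $\gamma_v(r)\in O$ and $\rho(v)>r'$.

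Take such a $v$, with foot $a$, and put $y:=\gamma_v(r)$ and $\phi:=\dist(\cdot,y)$. By Lemma \ref{basic}(c), $a$ is a strict local minimizer of $\phi|_K$ and $\phi(a)=r$. Suppose that there is a point $b\in K\cap U_0\cap B_r(v)$. Lemma \ref{pass} gives $p\in U$ with $V(p,y)\in\cN$ which is not a strict local minimizer of $\phi|_K$. But $\dist(p,y)<r'<\rho(V(p,y))$ by \eqref{large}, contrary to Lemma \ref{basic}(c).

For the last assertion, note that $B_\sigma(v)\subset B_r(v)\cap U_0$ when $\sigma$ is small and $v$ is close to $\nu$.
\end{proof}

\begin{remark}\label{c1}
Let $\Omega$ have $C^1$ boundary, and let $\nu\in N$ have foot $\xi$. Then $\rho_{\cN}(\nu)=\rho_*(\xi)$. By invariance of domain every sheet is an open set of inner normals. If $\rho_*(\xi)>0$, then a sheet through $\nu$ exists by Proposition \ref{uniform}. Hence $\rho_\circ(\nu)=\rho_*(\xi)$ in all cases.
\end{remark}

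\begin{proof}[Proof of the first assertion of Theorem \ref{connected}]
Apply Proposition \ref{uniform} with $d(x)<r<\rho_{\cN}(\nu)$. For $y$ near $x$ we have $d(y)<r$, and all vectors of $\Pi(y)$ lie in $\cN\cap W$ and have their feet in $U_0$. If $v,w\in\Pi(y)$ were distinct, Lemma \ref{basic}(a) would put the foot of $w$ in $B_r(v)\cap U_0\subset\Omega$. This is impossible, so $x\notin\overline\Sigma$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{main}]
There are $r>d(x)$ and a sheet $\cS\subset N_s$ through $\nu$ on which $\rho>r$. Fix $0<\sigma<\min\{s,d(x)\}$ and put $\Omega':=\{d>\sigma\}$. The distance function of $\Omega'$ is $d-\sigma$, so its skeleton is $\Sigma\cap\Omega'$. The unique minimizing geodesic from $\partial\Omega'$ to $x$ has initial velocity $\dot\gamma_\nu(\sigma)$. By Lemma \ref{sheet} and (F4), $\Omega'$ has $C^1$ boundary near $\gamma_\nu(\sigma)$, with inner normals $v':=\dot\gamma_v(\sigma)$, $v\in\cS$.

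We claim that the inner radius of curvature of $\Omega'$ at each $v'$ is at least $r-\sigma$. Otherwise there are $q_k\to\gamma_v(\sigma)$ with $d(q_k)\leq\sigma$ and $\dist(q_k,\gamma_v(r))<r-\sigma$. The nearest points of $q_k$ in $K$ then lie in $B_r(v)$. They converge to the foot of $v$, since $\Pi(\gamma_v(\sigma))=\{v\}$. This contradicts $\rho(v)>r$.

As $d(x)-\sigma<r-\sigma$, the first assertion of Theorem \ref{connected}, applied to $\Omega'$, gives $x\notin\overline\Sigma$.
\end{proof}

\subsection{Lower bound for radius of curvature off the cut locus}

Since $\rho\geq t$ on $N_t$, the next proposition completes the proof of Theorem \ref{main}.

\begin{proposition}\label{extend}
Let $x\in\Omega\setminus\overline\Sigma$ and $\Pi(x)=\{\nu\}$. Then $\nu$ belongs to a sheet $\cS\subset N_t$ with $t>d(x)$.
\end{proposition}

\begin{proof}
On $\Omega\setminus\overline\Sigma$ we regard $\Pi$ as a continuous map. The unit vector field $X(y):=\dot\gamma_{\Pi(y)}(d(y))$ is continuous there, and $Dd(X)=1$. By Peano's theorem it has an integral curve $c:[0,\tau]\to\Omega\setminus\overline\Sigma$ with $c(0)=x$. The curve $\gamma_\nu|_{[0,d(x)]}$ followed by $c$ has length $t:=d(x)+\tau=d(c(\tau))$. It is therefore a geodesic, so $c(\tau)=\gamma_\nu(t)$ and $\Pi(c(\tau))=\nu$.

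Near $c(\tau)$ the set $\{d=t\}$ is a $C^1$ hypersurface. The map $\Pi$ embeds it in $N_t$, with inverse $v\mapsto\gamma_v(t)$. The image of a small open cell around $c(\tau)$ is the required sheet.
\end{proof}

To bound the other two envelopes, we need to know when a sheet accounts for the whole boundary.

\begin{lemma}\label{cover}
Let $\nu$ belong to a sheet $\cS\subset N_t$. Suppose that its foot $\xi$ is non-spreading and that $\partial\Omega$ is a topological $(n-1)$-manifold near $\xi$. Then:
\begin{itemize}
\item[(a)] near $\xi$, the set $\partial\Omega$ is a Lipschitz graph and the region above it lies in $\Omega$;
\item[(b)] every point of $\partial\Omega$ near $\xi$ is the foot of a vector in $\cS$;
\item[(c)] every vector of $\cN$ near $\nu$ belongs to $\cS$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose coordinates with $\nu^\flat=dx_n$. As $\xi$ is non-spreading, $\nu$ has a compact neighborhood $\cS'$ in $\cS$ containing no other vector with foot $\xi$. Fix $0<s<t$ and put
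$$\Gamma:=\{\gamma_v(s)\mid v\in\cS'\},\qquad h(p):=\min_{y\in\Gamma}\dist(p,y).$$
By Lemma \ref{sheet}, $\Gamma$ is a neighborhood of $y_0:=\gamma_\nu(s)$ in $\{d=s\}$, which is a $C^1$ hypersurface there. If $\cS'$ is small, then (F2) shows that $\dist(p,y)$ is smooth, with $\partial_{p_n}\dist\leq-1/2$, for $p$ near $\xi$ and $y\in\Gamma$. Also $h(\xi)=s$. Thus near $\xi$ the set $\Lambda:=\{h=s\}$ is a Lipschitz graph, and $\{h<s\}$ is the region above it.

By Lemma \ref{basic}(b) and the choice of $\cS'$, the minimum defining $h(\xi)$ is attained only at $y_0$. For $p$ near $\xi$, a minimizer $y=\gamma_v(s)$ is therefore close to $y_0$, and so interior to $\Gamma$. Hence $D_y\dist(p,y)$ is a multiple of $Dd(y)$. The factor is positive, because both covectors are close to $Dd(y_0)$. So the minimizing geodesic from $p$ to $y$ has final velocity $\dot\gamma_v(s)$, which means that
\begin{equation}\label{ray}
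p=\gamma_v(s-h(p)),\qquad v\in\cS'.
\end{equation}
If $p\in\Lambda$, then $p$ is the foot of $v$. Thus $\Lambda\subset\partial\Omega$ near $\xi$, and invariance of domain shows that the two sets agree near $\xi$. If $p$ lies above $\Lambda$, then \eqref{ray} gives $p\in\Omega$ and $\Pi(p)=\{v\}$. This proves (a) and (b).

Let $u\in\cN$ be close to $\nu$, and write $u^\flat=\lim\lambda_kw_k$ with $w_k\in\partial d(y_k)$. Suppose first that infinitely many $y_k$ lie above $\Lambda$. For these, $w_k=\dot\gamma_{v_k}(d(y_k))^\flat$ with $v_k\in\cS'$, and compactness gives $u\in\cS'$.

Otherwise $y_k$ lies below $\Lambda$ for large $k$. For $v\in\Pi(y_k)$, the connected set $B_{d(y_k)}(v)$ then lies below $\Lambda$. Since $\Lambda$ is a Lipschitz graph, $v^\flat(e_n)\leq-c$ with a fixed $c>0$. As $d(y_k)\to0$, (F4) gives $w_k(e_n)<0$ for large $k$. Then $u^\flat(e_n)\leq0$, which is impossible for $u$ close to $\nu$.
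\end{proof}

\begin{proof}[Proof of the converse assertions of Theorem \ref{connected}]
Let $x\notin\overline\Sigma$, and take $\cS\subset N_t$ from Proposition \ref{extend}. All vectors of $\cN$ near $\nu$ belong to $\cS$. In the first case this follows from Proposition \ref{uniform} and Lemma \ref{sheet}, and in the second from Lemma \ref{cover}(c). Hence $\rho_{\cN}(\nu)\geq t>d(x)$.
\end{proof}

\section{Characterization of the cut locus for H\"older boundaries}

In this section we prove Theorem \ref{holder}. If $x\notin\overline\Sigma$, then Proposition \ref{extend} and Lemma \ref{cover}(b) give $\rho_*(\xi)\geq t>d(x)$. The difficulty in the converse is that $\rho_*$ says nothing about the directions of the touching balls. We control them through a regularity result.

\begin{proposition}\label{regular}
Let $\xi\in\partial\Omega$ be non-spreading, and assume {\rm(i)} or {\rm(ii)} of Theorem \ref{holder}. If $\rho_*(\xi)>0$, then in suitable coordinates $\Omega=\{x_n>g(x')\}$ near $\xi$, where $g-C|\cdot|^2$ is concave for some $C$.
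\end{proposition}

For Lipschitz boundaries and balls contained entirely in $\Omega$, a result of this kind is known \cite{NST}. We prepare two lemmas. The first is elementary, and the second is a standard form of Hessian comparison.

\begin{lemma}\label{touch}
Let $g$ be continuous on a convex set and let $A$ be a symmetric matrix. Suppose that at each point $g$ is locally touched from above by a $C^2$ function whose Hessian at that point is at most $A$. Then $g(z)-\frac12Az\cdot z$ is concave.
\end{lemma}

\begin{proof}
If not, then on some segment $g(z)-\frac12Az\cdot z-\varepsilon|z|^2-\ell(z)$ has an interior minimum, for a suitable affine $\ell$ and small $\varepsilon>0$. Replacing $g$ by the touching function there, we obtain a local minimum with negative second derivative.
\end{proof}

\begin{lemma}\label{hessian}
Let $0<t<r$, and let $\gamma_\nu$ be minimizing on $[0,r']$ for some $r'>r$. Put $\xi:=\gamma_\nu(0)$ and $f_\tau:=\dist(\cdot,\gamma_\nu(\tau))-\tau$. Then $H:=D^2(f_t-f_r)(\xi)$ is positive definite on $\ker\nu^\flat$.
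\end{lemma}

\begin{proof}
The triangle inequality gives $f_t\geq f_r$, with equality at $\xi$. So $H\geq0$. Suppose that $\nu^\flat(w)=0$ and $H(w,w)=0$. Then $H(w,\cdot)=0$. By (F2), the fields $V(\cdot,\gamma_\nu(t))$ and $V(\cdot,\gamma_\nu(r))$ have the same derivative at $\xi$ in the direction $w$. They therefore generate the same Jacobi field $J$ along $\gamma_\nu$, with $J(0)=w$. For $\tau=t,r$, differentiate the identity
$$\gamma_{V(p,\gamma_\nu(\tau))}(\tau+f_\tau(p))=\gamma_\nu(\tau)$$
at $p=\xi$ in the direction $w$. Since $Df_\tau(w)=0$, we obtain $J(t)=J(r)=0$. There are no conjugate points, so $J=0$ and $w=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{regular}]
Work in a chart with $\xi=0$; in case (i) use the given one. For a fixed small $r\in(0,\rho_*(\xi))$, the spheres $\partial B_r(v)$ with feet near $\xi$ have uniformly bounded Euclidean curvature at their feet. Hence, for some $r_0>0$, every $\eta\in\partial\Omega$ near $0$ lies on the boundary of a Euclidean ball $B_\eta$ of radius $r_0$ which is contained in $\Omega$ near $\eta$. By (F3), being non-spreading does not depend on the metric. After intersecting $\Omega$ with a coordinate ball, we may thus assume that $M$ is Euclidean space. We first show that $\Omega$ is a Lipschitz epigraph near $0$.

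{\it Case} (i). Let $u$ be the distance from $\overline\Omega$. Near $0$, the set $G:=\{u>0\}$ equals $\{x_n<g(x')\}$. Take $p\in G$ near $0$ and a nearest point $\eta\in\overline\Omega$. The ball of radius $u(p)$ about $p$ is externally tangent to $B_\eta$ at $\eta$. So the distance from $B_\eta$, whose Hessian is at most $I/r_0$, locally touches $u$ from above at $p$. By Lemma \ref{touch}, on every segment $[p,q]\subset G$ near $0$,
\begin{equation}\label{segment}
u((1-\theta)p+\theta q)\geq(1-\theta)u(p)+\theta u(q)-\frac{\theta(1-\theta)}{2r_0}|p-q|^2\qquad(0\leq\theta\leq1).
\end{equation}

The hypothesis $g(x')=o(|x'|^{1/2})$ implies $u(-he_n)/h^2\to\infty$ as $h\downarrow0$. Fix a small $h$ such that $u(-he_n)>25h^2/r_0$ and $|g|<h$ on $\{|x'|<h^2\}$. The cylinder $Z:=\{|x'|<h^2,\ |x_n|<2h\}$ has diameter at most $5h$. The set $G\cap Z$ is connected, since $g$ is continuous. Let $Q\subset Z$ be a ball about $-he_n$ on which $u>25h^2/r_0$.

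Fix $q\in Q$. The points $p\in G\cap Z$ with $[p,q]\subset G$ form a nonempty open set. For each of them \eqref{segment} gives
$$u((1-\theta)p+\theta q)\geq(1-\theta)u(p)+\tfrac12\theta u(q).$$
This inequality passes to limits, so the set is also closed in $G\cap Z$. Hence $G\cap Z$ is star-shaped with respect to every point of $Q$. It follows that $G$ contains a truncated downward cone of fixed size with vertex at any of its points near $0$. Thus $g$ is Lipschitz near $0$.

{\it Case} (ii). Take $y$ on the radius of $B_0$ ending at $0$, with $0<|y|<r_0$, so close to $0$ that $0$ is its only nearest point in $K$. We claim that $y\notin\overline\Sigma$.

Otherwise there are $y_k\to y$ with distinct nearest points $a_k,b_k\to0$. Let $I$ be an open arc which is a neighborhood of $0$ in $\partial\Omega$, and let $J_k\subset I$ be the subarc from $a_k$ to $b_k$. These subarcs shrink to $0$. The open chord $(a_k,b_k)$ lies in $\Omega$, so together with $J_k$ it bounds a Jordan domain $P_k\subset\conv J_k$. The two components of $I\setminus J_k$ miss $\partial P_k$ and do not shrink to $0$. They therefore lie outside $P_k$ for large $k$. Thus $P_k$ misses $\partial\Omega$. As it meets $\Omega$ near the chord, $P_k\subset\Omega$.

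Let $p_k$ be a point of $J_k$ farthest from $y_k$. Since $a_k,b_k$ are nearest points, we may take $p_k\neq a_k,b_k$. By the Schoenflies theorem, $J_k$ divides a small neighborhood of $p_k$ into two connected parts, exactly one of which lies in $P_k$. The other misses $\partial\Omega$, and it is not contained in $\Omega$ because $p_k\in\partial\overline\Omega$. So $\Omega=P_k$ near $p_k$. But $P_k$ lies in the closed ball of radius $|p_k-y_k|$ about $y_k$. Hence $r_0\leq|p_k-y_k|\to|y|$, a contradiction.

By the claim, Proposition \ref{extend} and Lemma \ref{cover}(a), $\partial\Omega$ is a Lipschitz graph near $0$ with $\Omega$ above it. The region below misses $\Omega$ because $0\in\partial\overline\Omega$.

In both cases, let $L$ be the Lipschitz constant of the graph function $g$. Near $\eta$, the sphere $\partial B_\eta$ is the graph of a function touching $g$ from above. At the contact point its slope is at most $L$, so its Hessian is at most $(1+L^2)^{3/2}/r_0$ times the identity. Lemma \ref{touch} completes the proof.
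\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{holder}]
Let $t:=d(x)<r<\rho_*(\xi)$, and use the coordinates of Proposition \ref{regular}, centered at $\xi$. If $v\in N$ has foot $(z,g(z))$, then $v^\flat$ is a positive multiple of $(-p,1)$ with $p$ in the superdifferential $D^+g(z)$. Conversely, by semiconcavity and (F3), each $p\in D^+g(z)$ gives a vector of $N$. Since $\xi$ is non-spreading, $D^+g(0)$ is a singleton.

For each $\eta\in\partial\Omega$ near $\xi$, choose $v_\eta$ with foot $\eta$ and $\rho(v_\eta)>r$. Then $v_\eta\in N$. Hence $v_\xi=\nu$, and upper semicontinuity of $D^+g$ gives $v_\eta\to\nu$ as $\eta\to\xi$. In particular $\gamma_\nu$ is minimizing beyond time $r$.

For $(y,\tau)$ near $(x,t)$ or near $(\gamma_\nu(r),r)$, the ball $\{\dist(\cdot,y)<\tau\}$ is, near $\xi$, the strict epigraph of a function $\psi_{y,\tau}$. By (F2), these functions are defined on a fixed neighborhood of $0$ and are smooth in all variables. By Lemma \ref{hessian} and implicit differentiation, there is a symmetric matrix $A$ with
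$$D^2\psi_{\gamma_\nu(r),r}(0)<A<D^2\psi_{x,t}(0).$$
At each $z$ near $0$, the function $\psi_{\gamma_{v_\eta}(r),r}$ with $\eta=(z,g(z))$ touches $g$ from above, and its Hessian there is less than $A$. By Lemma \ref{touch}, $g(z)-\frac12Az\cdot z$ is concave near $0$.

Consequently, for all $y$ near $x$, the nonnegative function $\psi_{y,d(y)}-g$ is strictly convex on a fixed ball about $0$. It has at most one zero there. The nearest points of $y$ in $K$ are close to $\xi$ and give zeros of this function, so there is only one of them. By (F2) it is joined to $y$ by a unique minimizing geodesic. Thus $y\notin\Sigma$ for all $y$ near $x$.
\end{proof}

\section{Counterexamples with Lipschitz and H\"older boundaries}

All examples are Euclidean. The first shows that the envelope in Theorem \ref{main} cannot be replaced by an ordinary one, however the radius is defined. It also shows that the converse in Theorem \ref{connected} needs an extra hypothesis.

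\begin{proposition}\label{nolsc}
There is a Lipschitz epigraph $\Omega\subset\R^2$ for which Theorem \ref{main} becomes false when $\rho_\circ$ is replaced by any lower semicontinuous function $\beta:N\to[0,\infty]$.
\end{proposition}

\begin{proof}
Let $g$ be the continuous even function that satisfies $g(4t)=4g(t)$, equals $(t-2)^2-5$ on $[1,3]$, and is affine on $[3,4]$. It is Lipschitz, and $g(t)\leq-|t|$. Put $\Omega:=\{x_2>g(x_1)\}$, and let $\nu$ be the vector $e_2$ at the origin. Every point of $\{x_2>|x_1|\}$ has the origin as its only nearest point. Hence $(0,1)\notin\overline\Sigma$, which forces $\beta(\nu)>1$.

The point $y_0:=(2,-9/2)$ is the center of curvature of the parabolic arc at its vertex $(2,-5)$. This vertex is its only nearest point, while points slightly above $y_0$ have two. By self-similarity, $y_k:=4^{-k}y_0\in\overline\Sigma\setminus\Sigma$. Writing $\Pi(y_k)=\{v_k\}$, we have $v_k\to\nu$, and the characterization forces $\beta(v_k)\leq d(y_k)\to0$. This contradicts lower semicontinuity.
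\end{proof}

The second example shows that $o(|x'|^{1/2})$ cannot be replaced by $O(|x'|^{1/2})$ in Theorem \ref{holder}.

\begin{proposition}\label{half}
For every $n\geq3$ there is an open set $\Omega\subset\R^n$, with $0\in\partial\Omega$, having the following properties. Near $0$ it is the epigraph of a $C^{0,1/2}$ function, and all boundary points near $0$ are non-spreading. Some $x\in\overline\Sigma$ has $0$ as its only nearest point and satisfies $d(x)<\rho_*(0)$.
\end{proposition}

\begin{proof}
By taking products with $\R^{n-3}$ we may assume $n=3$. We thicken a planar sector with a reentrant corner. Put
$$A_\pm:=\{p\mid p_2=0,\ p_3\leq\pm p_1\},\qquad A:=A_+\cup A_-,$$
$$q(p):=|p|-p_3,\qquad f:=\dist(\cdot,A)-q^2,\qquad\Omega:=\{f>0\}.$$
The function $q^2$ is homogeneous of degree two and smooth off the origin, so its gradient is Lipschitz. We have $A\subset K$ and
\begin{equation}\label{thin}
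|p_2|\leq\dist(p,A)\leq4|p|^2\qquad(p\in K).
\end{equation}

{\it Regularity.} On $A$ we have $p_3\leq|p|/\sqrt2$. By \eqref{thin}, points $p\in K$ near $0$ satisfy $p_3\leq\frac34|p|$, and this persists along the downward vertical ray from $p$. On that ray $q\geq0$ increases at rate at least $1/4$, and the distance from $A$ does not increase. Hence $f(p-he_3)\leq-h^2/16$ for $h>0$. As $f$ is locally Lipschitz, there is a fixed $c>0$ such that, for small $h$, the set $K$ contains the ball of radius $ch^2$ about $p-he_3$. The positive $p_3$-axis lies in $\Omega$. It follows that near $0$ the set $K$ is the subgraph of a $C^{0,1/2}$ function.

{\it Touching balls.} Let $p\neq0$ be a boundary point near $0$, say with $p_1\geq0$. Its distance from $A\setminus A_+$ is at least $|p|/\sqrt2$, while $0<\dist(p,A)=q(p)^2\leq4|p|^2$. So $f=\dist(\cdot,A_+)-q^2$ near $p$. There $f$ is $C^1$, $|\nabla f|\geq1/2$, and $f+C|\cdot|^2$ is convex, with $C$ independent of $p$. Thus $p$ is non-spreading and $\rho(p)\geq1/(4C)$.

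At the origin, \eqref{thin} gives $\pm e_2\in N_{1/8}$. Any vector of $N$ with foot $0$ has nonpositive inner product with all points of $A$, and so equals $\pm e_2$. Hence $0$ is non-spreading and $\rho_*(0)>0$.

{\it The cut locus.} Let $x:=te_2$ with $0<t<\min\{1/8,\rho_*(0)\}$. Its only nearest point is $0$. For small $h>0$ put $y:=x+he_3$; the nearest points of $y$ are close to $0$. If $p\in K$ is near $0$ and $p_1=0$, then $p_3\leq0$, since otherwise $\dist(p,A)\geq|p|/\sqrt2$. For such $p$,
$$|p-y|^2=|p-x|^2-2hp_3+h^2\geq t^2+h^2.$$
But the point $(h/2,0,h/2)\in A$ has squared distance $t^2+h^2/2$ from $y$. So no nearest point of $y$ lies in the plane $\{p_1=0\}$. Reflection in this plane preserves $K$ and $y$, whence $y\in\Sigma$. Letting $h\to0$ gives $x\in\overline\Sigma$.
\end{proof}

\begin{remark}
Without the non-spreading assumption, the ``only if'' part of Theorem \ref{holder} fails by \cite[\S5]{Mi}. The ``if'' part fails too. Let $\Omega:=\{p_3>p_1^2-|p_2|\}\subset\R^3$. It is the union of two smooth epigraphs whose principal curvatures are at most $\sqrt2$, so $\rho_*(0)\geq1/\sqrt2$. The point $x:=e_3/2$ has $0$ as its only nearest point. For $t>1/2$, the points $(s,0,s^2)$ with small $s\neq0$ are closer to $te_3$ than any point of $K\cap\{p_1=0\}$. By symmetry $te_3\in\Sigma$. Thus $x\in\overline\Sigma$, although $d(x)=1/2<\rho_*(0)$.
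\end{remark}

\end{document}
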